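\documentclass[a4paper]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,etoolbox,hyperref}
\patchcmd{\thebibliography}{\section*{\refname}}{}{}{}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Statement}[Theorem]{Statement}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}

\title{On the 16th problem of Hilbert for Pfaffian equations and a reduction to the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that an integrable Pfaffian equation of degree $d$ on $\R^n$ has at most $\cH(d^C)$ isolated compact leaves, where $\cH$ is the planar Hilbert number and $C$ depends only on $n$. The bound covers all closed leaves with nontrivial holonomy, and a converse inequality holds as well. Together with the recently announced finiteness of $\cH$, this gives a uniform bound in every dimension. We also bound the number of continuous families of compact leaves, and we reduce non-accumulation of isolated compact leaves for analytic equations to the planar case.
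\end{abstract}

\section{Introduction}

The second part of the 16th problem of Hilbert asks for a bound, in terms of the degree, on the number of limit cycles of a planar polynomial vector field. We write $\cH(d)\in\mathbb{N}\cup\{\infty\}$ for the least such bound in degree at most $d$.

A limit cycle is an isolated compact leaf of an equation $a_1dx_1+a_2dx_2=0$, and in this form the question makes sense in every dimension. Let
\[\omega=a_1dx_1+\dots+a_ndx_n,\qquad \omega\wedge d\omega=0,\]
where the $a_i$ are real polynomials of degree at most $d$. Outside the singular set $S=\{a_1=\dots=a_n=0\}$, the Pfaffian equation $\omega=0$ defines a foliation by hypersurfaces. Is the number of its isolated compact leaves finite, and is it bounded in terms of $n$ and $d$? It costs nothing to count some noncompact leaves too.

\begin{Definition}
A \emph{closed leaf} is a leaf which is a closed subset of $\R^n$. A \emph{limit leaf} is a closed leaf whose holonomy group is nontrivial. We write $\cH_n(d)$ for the supremum of the number of limit leaves, over all integrable $\omega$ of degree at most $d$.
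\end{Definition}

A compact leaf is isolated among compact leaves exactly when it is a limit leaf, see Lemma \ref{LemIsolated}. In particular $\cH_2=\cH$.

\subsection{The known case and the main difficulty}

\subsubsection{Foliations without singularities}

For a nonsingular cooriented analytic foliation of codimension one on a closed manifold, finiteness is classical. By a theorem of Haefliger \cite{Hae62}, infinitely many compact leaves accumulate on a compact leaf. The holonomy maps of that leaf are analytic and have nonisolated fixed points, so they are trivial, and the nearby leaves are not isolated.

\subsubsection{Adding singularities}

In our setting the leaves can accumulate on sets which meet $S$, or run off to infinity. In the plane this is already the problem of Dulac.

One may try to cut by a plane, but a plane section need not see the holonomy. For example, suppose that a leaf in $\R^3$ is a knotted torus with trivial holonomy along its meridian. Then every simple closed curve on it with nontrivial holonomy is knotted.

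One may instead follow Haefliger \cite{Hae58}: span a loop by a disc, and pull the foliation back to the disc. The disc can be made polynomial by approximation, but its degree then depends on the leaves we are trying to count. The difficulty is to find a bounded number of discs, rationally parametrized in bounded degree, which together see the holonomy of all the leaves.

\subsection{Current state of the problem}

\subsubsection{In the plane}

We refer to \cite{Ily02} for the history. There are two planar finiteness results to keep apart. The first concerns a single analytic vector field:

\begin{itemize}
\item[(D)] An analytic vector field on an open subset of $\R^2$ has finitely many limit cycles in each compact subset.
\end{itemize}

Proofs were published by \'Ecalle \cite{Eca} and Ilyashenko \cite{Ily91}. Ilyashenko has since announced a gap in his proof, and the notes \cite{Spe} treat the problem as open. We therefore keep (D) as an explicit hypothesis in the one place where we use it.

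The second result is uniform. It comes from a preprint of September 2026 and does not rely on (D).

\begin{Theorem}[{\cite[Theorem 1.1]{OAI}}]\label{ThmPlanar}
For every $d$ we have $\cH(d)<\infty$.
\end{Theorem}

\subsubsection{In higher dimension}

For vector fields the direct analogue is false, since a polynomial vector field in higher dimension can have infinitely many limit cycles \cite{BZ}. This has directed attention to invariant hypersurfaces, see for instance the version of Hilbert's problem for invariant tori in \cite{NP}.

The problem of bounding the number of compact integral hypersurfaces of Pfaffian equations was studied by Gorbuzov \cite{Gor}. His bounds are of Bendixson--Dulac type, so they require a suitable auxiliary multiplier. The theory of Khovanskii \cite{Kho}, and its analytic version by Moussu and Roche \cite{MR}, bounds the topology of each closed leaf but not the number of such leaves. Chazal \cite{Cha} describes the polynomial foliations all of whose leaves have the Rolle property, a condition which excludes limit leaves.

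We know of no earlier general bound for $n\geq3$, nor of a proof of finiteness for an arbitrary single equation on $\R^3$.

\section{Goals}

Our main result is that, up to a polynomial change of the degree, the problem in dimension $n$ is the planar one.

\begin{Statement}\label{StMain}
For every $n\geq2$ there is a constant $C$ such that for all $d\geq2$
\[\cH_n(d)\leq\cH(d^{C})\qquad\text{and}\qquad\cH(d)\leq\cH_n(2d+1).\]
\end{Statement}

The proof uses neither (D) nor Theorem \ref{ThmPlanar}. It shows in particular that $\cH_n$ has polynomial growth if and only if $\cH$ does. Combining it with Theorem \ref{ThmPlanar} answers the question above.

\begin{Statement}\label{StUniform}
The number of limit leaves of an integrable Pfaffian equation of degree at most $d$ on $\R^n$, and in particular the number of its isolated compact leaves, is bounded in terms of $n$ and $d$.
\end{Statement}

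By Reeb stability, the compact leaves which are not limit leaves fill an open set. We call its connected components \emph{period domains}. They can be counted without any planar input.

\begin{Statement}\label{StPeriod}
For every $n\geq2$ there is a constant $C$ such that an integrable Pfaffian equation of degree at most $d$ on $\R^n$, $d\geq2$, has at most $d^C$ period domains.
\end{Statement}

So the union of all compact leaves has a bounded number of connected components. Finally, our method also applies to a single analytic equation.

\begin{Statement}\label{StAnalytic}
Assume (D). Let $M$ be $\R^n$ or the sphere $\mathbb{S}^n$, $n\geq3$, and let $\omega$ be an integrable analytic $1$-form on $M$. Then each compact subset of $M$ contains only finitely many limit leaves.
\end{Statement}

\begin{Remark}
Without integrability the question is elementary. Suppose $\omega\wedge d\omega$ has a coefficient $P\not\equiv0$. Every connected closed smooth hypersurface disjoint from $S$ and tangent to $\ker\omega$ lies in $\{P=0\}$. Distinct ones are disjoint, by uniqueness for ordinary differential equations. So $N$ of them cut $\R^n$ into $N+1$ regions, each containing a component of $\{P\neq0\}$. For fixed $n$, the number of these components is polynomial in $d$.
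\end{Remark}

The proof of Statement \ref{StMain} has three parts.

\begin{enumerate}
\item In Section \ref{SectLeading} we turn the leading term of the holonomy into a cohomology class. This gives a condition on a loop \emph{off} the leaf which forces a limit cycle in any spanning disc transversal to the leaf.
\item In Section \ref{SectGraph} we construct one semialgebraic graph of bounded complexity which contains such a loop for all but boundedly many of the leaves.
\item In Section \ref{SectDisc} we span loops arbitrarily close to a semialgebraic loop by rational discs, of a degree independent of the accuracy.
\end{enumerate}

We put these together in Section \ref{SectMain}. Sections \ref{SectPeriod} and \ref{SectAnalytic} treat Statements \ref{StPeriod} and \ref{StAnalytic}.

\section{The sides of a leaf and the leading term}\label{SectLeading}

Cohomology will be sheaf cohomology with real coefficients. On manifolds with boundary and on finite graphs it agrees with singular cohomology.

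A closed leaf $L$ is a properly embedded connected analytic hypersurface. By the Jordan--Brouwer theorem, $\R^n\setminus L$ has two components $\Omega^-$ and $\Omega^+$. We label them so that near each point of $L$ we have
\begin{equation}\label{EqLocal}
\omega=u\,df,\qquad u>0,\qquad L=\{f=0\},\qquad\Omega^\pm=\{\pm f>0\}.
\end{equation}
We call $\Omega^\pm$ the \emph{open sides} of $L$, and $W^\pm=\Omega^\pm\cup L$ its \emph{closed sides}.

\begin{Lemma}\label{LemIsolated}
A limit leaf has a neighbourhood which meets no other closed leaf. A compact leaf with trivial holonomy has a neighbourhood filled by compact leaves with trivial holonomy.
\end{Lemma}

\begin{proof}
Let $p$ be a point of a limit leaf, and let $h\neq\mathrm{id}$ be a holonomy map on a transversal through $p$. The map $h$ is analytic and increasing, so $p$ is an isolated fixed point. Every nearby point of the transversal then tends to $p$ under iteration of $h$ or of $h^{-1}$. Hence every leaf passing close to $p$ has $p$ in its closure. The second assertion is Reeb stability \cite{CC}.
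\end{proof}

Let $L$ be a limit leaf. Choose an analytic coordinate $z$ on a transversal, and write $h_\ell$ for the holonomy along a loop $\ell\subset L$. Let $k\geq1$ be the least order at which some $h_\ell$ differs from the identity. Put
\[\chi(\ell)=\log h_\ell'(0)\quad\text{if }k=1,\qquad h_\ell(z)=z+\chi(\ell)z^k+\dots\quad\text{if }k\geq2.\]
In both cases $\chi$ is additive under composition. So it is a nonzero class in $H^1(L)$, and $\chi(\ell)\neq0$ implies $h_\ell\neq\mathrm{id}$. This is the easy analytic case of Thurston's stability theorem \cite{Thu}.

Since $H^2(\R^n)=0$, the Mayer--Vietoris sequence of $\R^n=W^-\cup W^+$ gives classes $\chi^\pm\in H^1(W^\pm)$ with
\begin{equation}\label{EqSplit}
\chi=\chi^-|_L+\chi^+|_L.
\end{equation}
We fix these classes for every limit leaf.

\begin{Definition}
A loop $\gamma$ \emph{detects} the limit leaf $L$ if, for one of the two signs, $\gamma\subset\Omega^\pm$ and $\chi^\pm(\gamma)\neq0$.
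\end{Definition}

This property is invariant under homotopy in $\R^n\setminus L$.

\begin{Lemma}\label{LemCycle}
Let $D\subset\R^2$ be a compact topological disc, and let $\Phi$ be an analytic map from a neighbourhood of $D$ to $\R^n$. Suppose that $\Phi|_{\partial D}$ detects $L$, and that $\Phi$ is transversal to $L$ in the interior of $D$. Then the equation $\Phi^*\omega=0$ has a limit cycle contained in $D\cap\Phi^{-1}(L)$.
\end{Lemma}

\begin{proof}
Say $\Phi(\partial D)\subset\Omega^-$. Then $D^+=D\cap\Phi^{-1}(W^+)$ is a compact surface in the interior of $D$. Its oriented boundary $c=c_1+\dots+c_r$ consists of the finitely many circles which make up $D\cap\Phi^{-1}(L)$.

The cycle $\Phi_*c$ bounds in $W^+$. The closure of $D\setminus D^+$ is mapped into $W^-$, so $\Phi_*c$ is homologous to $\Phi_*\partial D$ in $W^-$. By \eqref{EqSplit},
\[\sum_j\chi(\Phi_*c_j)=\chi^-(\Phi_*\partial D)\neq0.\]
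Hence the holonomy along some $\Phi(c_j)$ is not the identity.

By transversality, $\Phi^*\omega$ does not vanish along $c_j$, so $c_j$ is a periodic orbit. The map $\Phi$ sends a short transversal of $c_j$ to a transversal of $L$, and it sends nearby orbits into leaves. It therefore conjugates the return map of $c_j$ to the holonomy along $\Phi(c_j)$. This return map is analytic and is not the identity, so $c_j$ is a limit cycle.
\end{proof}

\section{One graph for all the leaves}\label{SectGraph}

The only property of closed leaves that we need here is Khovanskii's version of Rolle's theorem \cite{Kho}. Call a continuous path $\alpha\colon I\to\R^n$ \emph{monotone} if it is $C^1$ in the interior of the interval $I$, and there $\omega(\dot\alpha)\leq0$ throughout or $\omega(\dot\alpha)\geq0$ throughout.

\begin{Lemma}\label{LemRolle}
Let $L$ be a closed leaf and $\alpha$ a monotone path with $\omega(\dot\alpha)\leq0$. Then $\alpha^{-1}(W^+)$ and $\alpha^{-1}(\Omega^+)$ are initial segments of $I$, while $\alpha^{-1}(W^-)$ and $\alpha^{-1}(\Omega^-)$ are final segments. If $\omega(\dot\alpha)\geq0$, the roles are exchanged.
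\end{Lemma}

\begin{proof}
By \eqref{EqLocal}, $f\circ\alpha$ is nonincreasing near every time at which $\alpha$ is on $L$. So the closed set $\alpha^{-1}(W^-)$ contains a right neighbourhood in $I$ of each of its points, and is a final segment. In the same way $\alpha^{-1}(W^+)$ is an initial segment. The open sides are their complements. For the last assertion, reverse the path.
\end{proof}

From now on $n$ is fixed and $d\geq2$. A quantity is \emph{controlled} if it is at most $d^C$, with $C$ depending only on $n$. A semialgebraic set is controlled if it is described by a controlled number of polynomials of controlled degree, and a map is controlled if its graph is. No condition is put on the coefficients.

We use two standard facts, both in a fixed number of variables \cite[Chapters 11 and 14]{BPR}:
\begin{itemize}
\item A fixed first-order formula applied to controlled sets defines a controlled set.
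\item A controlled number of controlled sets admits a compatible cylindrical decomposition into a controlled number of controlled cells.
\end{itemize}
Semialgebraic maps are $C^1$ outside a nowhere dense set, which is first-order definable from the map. So we can also arrange that given controlled maps are $C^1$ on the open cells.

The next lemma lowers the dimension for all leaves at once. Decompositions adapted to a Pfaffian form appear in \cite{MR}, and the resulting graph plays the role of a roadmap in the sense of Canny \cite{Can}. The point here is that it is semialgebraic, although the sides of the leaves in general are not.

\begin{Lemma}\label{LemStep}
Let $X\subset\R^n$ be a controlled compact set of dimension at most $k$, where $k\geq2$. There is a controlled compact set $Y\subset X$ of dimension at most $k-1$ such that the restriction
\[H^i(W\cap X)\to H^i(W\cap Y),\qquad i=0,1,\]
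is injective for each closed side $W$ of each closed leaf.
\end{Lemma}

\begin{proof}
\emph{Construction of $Y$.} Decompose $X$ into cells. Let $Y_0$ be the union of the closures of the cells of dimension less than $k$ and of the frontiers $\overline Z\setminus Z$ of the cells $Z$ of dimension $k$. It is compact and has dimension less than $k$. Each $Z\setminus Y_0$ is open in $X$, and a coordinate projection maps it homeomorphically onto a bounded open set $U\subset\R^k$. Let $\phi\colon U\to X$ be the inverse.

Decompose $U$ so that on each open cell $\phi$ is $C^1$ and $\omega(\partial_k\phi)$ has constant sign, the sign zero being allowed. Such a cell has the form
\[\{(y,s)\mid y\in G,\ g_0(y)<s<g_1(y)\},\]
with $G\subset\R^{k-1}$ an open cell and $g_0,g_1$ continuous. Since $\phi$ is bounded and semialgebraic, the limits
\[\phi_0(y)=\lim_{s\downarrow g_0(y)}\phi(y,s),\qquad\phi_1(y)=\lim_{s\uparrow g_1(y)}\phi(y,s)\]
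exist, and they are controlled maps of $y$.

Now decompose $G$ so that on each open cell $G'$ the maps $\phi_0,\phi_1$ are $C^1$, and both $\omega(\partial_{k-1}\phi_0)$ and $\omega(\partial_{k-1}\phi_1)$ have constant sign. We call the image under $\phi$ of the part of the cell above $G'$ a \emph{band}.

The bands are disjoint and open in $X$. Their complement $Y$ is compact, controlled, and of dimension less than $k$. It does not depend on any leaf.

\emph{Injectivity.} We have the exact sequence of cohomology with compact supports \cite[Chapter III]{Ive}
\[\bigoplus_{E\text{ a band}}H^i_c(W\cap E)\to H^i(W\cap X)\to H^i(W\cap Y).\]
So it is enough to prove that $H^i_c(W\cap E)=0$ for $i=0,1$.

Identify $E$ with $G'\times(0,1)$. Each fibre $\{y\}\times(0,1)$ extends to a monotone path from $\phi_0(y)$ to $\phi_1(y)$, and the sign is the same for all $y$. By Lemma \ref{LemRolle}, and after reversing the fibres if necessary, $W$ meets every fibre in a relatively closed initial segment. This segment is the whole fibre exactly when $y$ lies in the closed subset
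\[F=\{y\in G'\mid\phi_1(y)\in W\}.\]
Otherwise it is empty or a half-open interval $(0,b]$.

The empty set and a half-open interval have no cohomology with compact supports in any degree. By the Leray spectral sequence with compact supports, the same is true of the part of $W\cap E$ above $G'\setminus F$. That part is open in $W\cap E$, with complement $F\times(0,1)$. Therefore
\[H^i_c(W\cap E)\cong H^i_c(F\times(0,1))\cong H^{i-1}_c(F).\]

It remains to show that $H^0_c(F)=0$, and here we use $k\geq2$. Let $y\in F$. The line through $y$ in the direction of the last coordinate meets $G'$ in an open interval $J$, and $\phi_1|_J$ is monotone. By Lemma \ref{LemRolle}, $F\cap J$ is a nonempty initial or final segment of $J$. It is thus connected, closed in $F$, and not compact. So a locally constant function on $F$ with compact support vanishes at $y$.
\end{proof}

\begin{Proposition}\label{PropGraph}
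Let $B\subset\R^n$ be a closed ball. There is a finite graph $\Gamma\subset B$, with vertex set $V$, with the following properties.
\begin{enumerate}
\item The numbers of vertices and edges are controlled, and each edge is a controlled monotone path parametrized by one of the coordinates. The bounds do not depend on $B$.
\item $V$ contains a point $v_0\in\partial B$ and meets every component of $S\cap B$.
\item For each closed side $W$ of each closed leaf, $H^i(W\cap B)\to H^i(W\cap\Gamma)$ is injective for $i=0,1$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Apply Lemma \ref{LemStep} successively with $k=n,n-1,\dots,2$, starting from $B$. We get a controlled compact set of dimension at most one satisfying 3. Add $v_0$ and one point from each cell of a decomposition of $S\cap B$. Enlarging the set inside $B$ preserves 3.

Decompose the resulting set into points and arcs, with the added points among the former. Subdivide the arcs until they are $C^1$ and $\omega$ has constant sign along each of them. Their endpoints belong to the set, and we make them vertices.
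\end{proof}

For $A\subset V$, write $\Gamma[A]$ for the subgraph formed by $A$ and the edges with both ends in $A$.

\begin{Lemma}\label{LemDetect}
Let $L$ be a closed leaf disjoint from $V$, and put $\Gamma^\pm=\Gamma[V\cap\Omega^\pm]$.
\begin{enumerate}
\item We have $\Gamma^\pm\subset\Omega^\pm$. If $W^\pm$ meets $B$, then $\Gamma^\pm$ is nonempty.
\item Suppose that $L$ is a limit leaf and $\chi(\ell)\neq0$ for some loop $\ell\subset L\cap B$. Choose bases of $H_1(\Gamma^-)$ and $H_1(\Gamma^+)$ consisting of simple cycles. Then one of these cycles detects $L$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By Lemma \ref{LemRolle}, an edge with both ends in $\Omega^\pm$ lies in $\Omega^\pm$. An edge with its ends on different sides meets $W^\pm$ in a proper closed subarc containing one end. So $W^\pm\cap\Gamma$ deformation retracts onto $\Gamma^\pm$. The first assertion now follows from injectivity on $H^0$.

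For the second, \eqref{EqSplit} gives $\chi^\pm(\ell)\neq0$ for one of the signs. For that sign, $\chi^\pm$ is nonzero on $W^\pm\cap B$. By injectivity on $H^1$ it is nonzero on $W^\pm\cap\Gamma$, and so on $\Gamma^\pm$.
\end{proof}

For a closed leaf $L$ disjoint from $V$, let $\Omega(L)$ be the open side not containing $v_0$, and put $A(L)=V\cap\Omega(L)$.

\begin{Lemma}\label{LemNested}
Any two of the sets $\Omega(L)$ are nested or disjoint. Consequently there are at most $2|V|$ different sets $A(L)$.
\end{Lemma}

\begin{proof}
Let $L\neq L'$. The closed side of $L$ not containing $L'$ is connected and misses $L'$, so it is disjoint from one of the closed sides of $L'$. These two disjoint sides do not both contain $v_0$. If neither does, then $\Omega(L)$ and $\Omega(L')$ are disjoint. If one does, they are nested.

A family of subsets of $V$, any two of which are nested or disjoint, has at most $2|V|$ members.
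\end{proof}

\section{Rational discs of bounded degree}\label{SectDisc}

The edges of $\Gamma$ are algebraic arcs which need not be rational. We therefore do not try to parametrize them by rational functions of one variable. Instead we write a loop as a rational function along a plane curve, and then remove the poles of that function.

\begin{Proposition}\label{PropDisc}
Let $\gamma=(\gamma_1,\dots,\gamma_n)\colon[0,1]\to\R^n$ be a continuous loop. Suppose that $P_j(t,\gamma_j(t))=0$ for nonzero real polynomials $P_j$ of controlled degree. Then there is a controlled number $r$ with the following property.

For every $\epsilon>0$ there are a compact topological disc $D\subset\R^2$ and a map $\Phi=(Q_1,\dots,Q_n)/Q$ such that:
\begin{enumerate}
\item $Q,Q_1,\dots,Q_n$ are polynomials of degree at most $r$, and $Q>0$ on $\R^2$;
\item $\Phi|_{\partial D}$ is homotopic to $\gamma$ within the $\epsilon$-neighbourhood of $\gamma$.
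\end{enumerate}
\end{Proposition}

\begin{proof}
After a translation we may assume $\gamma(0)=\gamma(1)=0$. By continuity of $\gamma$, we may also assume that each $P_j$ is squarefree and has no factor depending only on $t$. Let $m$ bound their degrees.

\emph{The loop as a rational function on a plane curve.} We use Kronecker's formula, in the form known as the rational univariate representation \cite{Rou}. Let $\Xi$ be the set of tuples $\xi=(\xi_1,\dots,\xi_n)$, where $\xi_j$ is a root of $P_j$ in an algebraic closure of $\R(t)$. It has $N\leq m^n$ elements. Choose $\lambda\in\R^n$ such that the values $\lambda\cdot\xi$ are pairwise distinct, and put
\[q_0=\sum_{\xi}\prod_{\xi'\neq\xi}(w-\lambda\cdot\xi'),\qquad p_0=\sum_{\xi}\xi\prod_{\xi'\neq\xi}(w-\lambda\cdot\xi'),\qquad\Delta=\prod_{\xi\neq\xi'}\lambda\cdot(\xi-\xi').\]
These expressions are symmetric in the roots of each $P_j$, and have degree at most $N^2$ in the roots. Let $b(t)$ be the product of the leading coefficients of the $P_j$ in their second variable. By the theorem on symmetric functions,
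\[q=t(1-t)b^{N^2}q_0,\qquad p=t(1-t)b^{N^2}p_0,\qquad b^{N^2}\Delta\]
are real polynomials in $(t,w)$ of degree at most $nmN^2+N+2$. Here $p$ is vector valued, and $b^{N^2}\Delta$ is a nonzero polynomial in $t$ alone.

Let $T\subset[0,1]$ consist of $0$, $1$ and the zeros of $b$ and of $b^{N^2}\Delta$. Its cardinality is controlled. Put $\psi(t)=\lambda\cdot\gamma(t)$. For $t\notin T$ the formulas specialize to the complex roots of the $P_j(t,\cdot)$. The values $\lambda\cdot\xi$ remain distinct, and $\gamma(t)$ is one of the tuples. At $w=\psi(t)$ only the term belonging to this tuple survives in $p_0$ and $q_0$. Hence
\begin{equation}\label{EqKronecker}
p(t,\psi(t))=\gamma(t)\,q(t,\psi(t)),\qquad q(t,\psi(t))\neq0\qquad(t\notin T).
\end{equation}
By continuity, the first identity holds on all of $[0,1]$.

\emph{Removing the poles.} Let $\pi\colon\R\to\R^n$ be a polynomial map of degree less than $|T|$ which agrees with $\gamma$ on $T$. Let $e$ be the least positive integer with $2e>\deg(pq)$. For $\delta>0$ define
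\[\Phi_\delta(t,w)=\frac{p\,q+\delta\,\pi(t)}{(q^2+\delta)(1+\delta w^{2e})}.\]
The denominator is positive on $\R^2$, and the degrees are controlled independently of $\delta$. We will take
\[D=\{(t,w)\mid0\leq t\leq1,\ \psi(t)\leq w\leq K\},\qquad K>\max\psi,\]
and we examine its four sides.

On the lower side $w=\psi(t)$, equation \eqref{EqKronecker} gives
\[(1+\delta\psi^{2e})\,\Phi_\delta-\gamma=\frac{\delta}{q^2+\delta}\,(\pi-\gamma).\]
The right-hand side vanishes on $T$. Off $T$, its norm decreases to zero as $\delta\downarrow0$. By Dini's theorem the convergence is uniform on $[0,1]$. So we can fix $\delta$ such that $|\Phi_\delta(t,\psi(t))-\gamma(t)|<\epsilon$ for all $t$.

On the sides $t=0$ and $t=1$ both $q$ and $\pi$ vanish, so $\Phi_\delta=0$ there.

On the upper side we have
\[|\Phi_\delta(t,K)|\leq\frac{|pq|(t,K)+\delta|\pi(t)|}{\delta(1+\delta K^{2e})}.\]
By the choice of $e$, this is less than $\epsilon$ for all $t\in[0,1]$ once $K$ is large.

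Thus $\Phi_\delta|_{\partial D}$ is pointwise within $\epsilon$ of the loop which runs through $\gamma$ and then rests at $\gamma(0)$. The straight-line homotopy gives 2.
\end{proof}

\section{Statements \ref{StMain} and \ref{StUniform}}\label{SectMain}

We begin with the lower bound, because we also use it to tidy up the upper bound. It is the replication of limit cycles by pullback, used in the plane by Christopher and Lloyd \cite{CL}, see also \cite{EKM}.

\begin{Lemma}\label{LemLower}
For $n\geq2$ and $k\geq1$ we have $\cH_n(2k(d+1)-1)\geq2k^n\cH(d)$.
\end{Lemma}

\begin{proof}
Let $T_1$ and $T_2$ be polynomials of degrees $2k$ and $k$ whose roots are real and simple. For small $\epsilon>0$, consider the map
\[\Psi(x)=\Bigl(T_1(x_1),\ \sum_{j=2}^nT_2(x_j)^2-\epsilon\Bigr).\]
It is proper and has $0$ as a regular value, with a fibre consisting of $2k^n$ disjoint copies of $\mathbb{S}^{n-2}$. So $\Psi$ is a trivial fibration over a small disc around $0$.

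Take finitely many limit cycles of a planar form $\eta$ of degree at most $d$, and rescale so that they lie in this disc. The form $\Psi^*\eta$ is integrable and has degree at most $2k(d+1)-1$. Above each of the cycles it has at least $2k^n$ compact leaves. The return map of the cycle occurs in the holonomy of each of them.
\end{proof}

The case $k=1$ gives the second inequality of Statement \ref{StMain}. We now prove the first.

Let $\mathcal L$ be a finite set of limit leaves of $\omega$. In each of them choose a loop on which $\chi$ is nonzero, and let $B$ be a ball containing all these loops. Take $\Gamma$ from Proposition \ref{PropGraph}, and let $m$ be a controlled bound for its numbers of vertices and of edges.

\medskip
\noindent\textbf{Part 1: few cycles detect almost all the leaves.}
At most $m$ leaves meet $V$. For the remaining leaves there are at most $2m$ different sets $A=A(L)$, by Lemma \ref{LemNested}. For each such $A$, choose bases of $H_1(\Gamma[A])$ and $H_1(\Gamma[V\setminus A])$ consisting of simple cycles. Together the two bases have at most $m$ elements.

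We obtain at most $2m^2$ simple cycles. By Lemma \ref{LemDetect}, every leaf of $\mathcal L$ disjoint from $V$ is detected by one of them.

\medskip
\noindent\textbf{Part 2: one cycle detects few leaves.}
Let $\gamma$ be one of these cycles. Parametrize it by $[0,1]$, using on each edge an affine function of the coordinate which parametrizes that edge. On each edge, each $\gamma_j$ has a controlled graph in the plane, and so satisfies a nontrivial polynomial equation of controlled degree. Multiplying these equations over the edges, we see that Proposition \ref{PropDisc} applies.

Let $L_1,\dots,L_s$ be the leaves in $\mathcal L$ detected by $\gamma$. They are closed and disjoint from $\gamma$, so their distance to $\gamma$ exceeds $2\epsilon$ for some $\epsilon>0$. Take $D$ and $\Phi$ from Proposition \ref{PropDisc} for this $\epsilon$.

By Sard's theorem there is a vector $v$ with $|v|<\epsilon$ such that $\Phi+v$ is transversal to all the $L_j$. Replace $\Phi$ by $\Phi+v$. This changes neither $Q$ nor the degree bound $r$, and $\Phi|_{\partial D}$ detects every $L_j$.

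By Lemma \ref{LemCycle}, the equation $\Phi^*\omega=0$ has a limit cycle in each of the disjoint sets $\Phi^{-1}(L_j)$. Since $Q>0$, it has the same orbits as the planar polynomial form
\[Q^{d+2}\,\Phi^*\omega=\sum_{i=1}^nQ^d\,a_i(\Phi)\,(Q\,dQ_i-Q_i\,dQ),\]
whose degree is at most $d_1=(d+2)r$. Hence $s\leq\cH(d_1)$.

\medskip
\noindent\textbf{Part 3: the count.}
We may take the same $r\geq1$ for all the cycles. Then $d_1\geq3$, so $\cH(d_1)\geq1$. By Parts 1 and 2, and by Lemma \ref{LemLower} with $n=2$ and $k=2m$,
\[|\mathcal L|\leq m+2m^2\cH(d_1)\leq8m^2\cH(d_1)\leq\cH\bigl(4m(d_1+1)\bigr).\]
The number $4m(d_1+1)$ is controlled, and it does not depend on $\omega$ or $\mathcal L$. This proves Statement \ref{StMain}. Statement \ref{StUniform} follows by Theorem \ref{ThmPlanar}. \qed

\begin{Remark}
The bound of \cite{OAI} is not effective, so we obtain no numerical value for $\cH_n(d)$. We also make no claim about leaves whose closure meets $S$.
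\end{Remark}

\section{Statement \ref{StPeriod}}\label{SectPeriod}

Take finitely many period domains and one leaf in each. Let $B$ be a ball containing these leaves in its interior, and take $\Gamma$ from Proposition \ref{PropGraph}. Moving each leaf slightly within its period domain, we may assume that it misses $V$. Since $v_0\in\partial B$, the set $\Omega(L)$ is then the bounded side of $L$, and it lies in $B$.

By Lemma \ref{LemNested}, it is enough to show that two such leaves $L\neq L'$ with $A(L)=A(L')$ lie in the same period domain. This will bound the number of period domains by the controlled number $2|V|$.

By Lemma \ref{LemDetect} the set $A(L)$ is nonempty. So the bounded sides meet and are nested, say $\Omega(L)\subset\Omega(L')$. The closed region $R$ between $L$ and $L'$ is a compact connected manifold with boundary $L\cup L'$, and it contains no vertex. Every component of $S\cap B$ contains a vertex and misses $L\cup L'$, so it misses $R$. Thus $\omega$ defines a nonsingular foliation of $R$, which is a product near the boundary.

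Let $U\subset R$ be the union of the compact leaves with trivial holonomy. It is nonempty, and it is open in $R$ by Lemma \ref{LemIsolated}. Haefliger's theorem says that the union of the compact leaves of a codimension one foliation of a closed manifold is closed, see \cite{Hae62} or \cite[Theorem 6.1.1]{CC}. Applied to the double of $R$, it shows that every point of $\overline U$ lies on a compact leaf. By Lemma \ref{LemIsolated} this leaf is not a limit leaf. Hence $U$ is closed, so $U=R$, and $L$ and $L'$ lie in the same period domain. \qed

\section{Statement \ref{StAnalytic}}\label{SectAnalytic}

Section \ref{SectLeading} uses only that closed leaves separate the ambient manifold and that its second cohomology vanishes. Both hold for $M=\R^n$ and for $M=\mathbb{S}^n$ with $n\geq3$.

Apart from the bounds, the construction of $\Gamma$ uses only cell decomposition, generic differentiability and the existence of one-sided limits. These hold for globally subanalytic sets, which form an o-minimal structure \cite{vdD86,vdD98}. So Lemma \ref{LemDetect} remains valid for a finite graph with subanalytic edges. Here $B$ is a ball containing the given compact set, or the whole sphere, and the vertex $v_0$ is not needed.

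Suppose that $B$ contains infinitely many limit leaves. Only finitely many of them meet $V$, and $\Gamma$ has finitely many simple cycles. So one cycle $\gamma$ detects infinitely many leaves $L_1,L_2,\dots$. These leaves may accumulate on $\gamma$. We can therefore no longer perturb the loop, and we need an analytic disc whose boundary is exactly $\gamma$.

If $M$ is the sphere, remove a point not on $\gamma$ and identify the rest with $\R^n$. A continuous globally subanalytic function of one variable is piecewise analytic, with convergent Puiseux expansions at the break points \cite{BM}. So $\gamma$ is a concatenation of $s\geq3$ paths, each of which can be parametrized analytically by a closed interval, endpoints included.

Let $D=\{l_1\geq0,\dots,l_s\geq0\}$ be a convex $s$-gon, with $l_i$ affine and with sides $\sigma_i\subset\{l_i=0\}$. Regard $\gamma$ as a continuous map on $\partial D$ which is analytic on each side. Let $\pi\colon\R^2\to\R^n$ be a polynomial map agreeing with $\gamma$ at the corners, and put $b_i=\prod_{j\neq i}l_j$. On $\sigma_i$ the function $b_i$ has simple zeros at the two ends and no other zeros. Hence $g_i=(\gamma-\pi)/b_i$ is analytic on $\sigma_i$.

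Choose a point $o_i$ with $l_i(o_i)<0$ and $l_j(o_i)>0$ for $j\neq i$. Let $\rho_i$ be the central projection from $o_i$ onto the line $\{l_i=0\}$. It is analytic near $D$, maps $D$ into $\sigma_i$, and is the identity on $\sigma_i$. For $v\in\R^n$ put
\[\Phi_v=\pi+\sum_{i=1}^sb_i\cdot(g_i\circ\rho_i)+v\prod_{i=1}^sl_i.\]
This map is analytic near $D$. It equals $\gamma$ on $\partial D$, because $b_j$ vanishes on $\sigma_i$ for $j\neq i$.

Over the interior of $D$, the map $(z,v)\mapsto\Phi_v(z)$ is a submersion. By Sard's theorem, for almost every $v$ the map $\Phi_v$ is transversal there to all the $L_j$. Lemma \ref{LemCycle} then gives infinitely many limit cycles of the analytic form $\Phi_v^*\omega$ in the compact set $D$. This contradicts (D). \qed

\begin{Remark}
After multiplication by a power of $(1+|x|^2)^{-1}$, a polynomial form on $\R^n$ extends analytically to $\mathbb{S}^n$. So for a single polynomial equation, finiteness of the number of isolated compact leaves follows from either one of (D) and Theorem \ref{ThmPlanar}.
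\end{Remark}

\end{document}
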